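# Beckmann's problem and its Lagrangian form: a proof by Hahn–Banach and shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasco and Petrache proved that Beckmann's minimal flow problem, its dual, and the congested transport problem for measures on curves are equivalent. The difficult step is to turn a vector field into a measure on curves. They use Smirnov's decomposition theorem, and Santambrogio later used regularized Dacorogna–Moser flows. We obtain the measure directly from the Hahn–Banach and Riesz theorems. The only geometric fact needed is that a shortest-path function with weight $w$ has slope at most $w$.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be the closure of a bounded open set with smooth, or merely Lipschitz, boundary. Let $1<p<\infty$ and $q=p/(p-1)$. We use two standard facts about $\Omega$. First, restrictions of functions in $C^1(\mathbb R^N)$ are dense in $W^{1,q}(\Omega)$. Second, by Poincaré's inequality,
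$$G=\{\nabla\varphi:\varphi\in W^{1,q}(\Omega)\}$$
is closed in $L^q(\Omega;\mathbb R^N)$.

The datum is $T\in\dot W^{-1,p}(\Omega)$, that is, a linear functional on $W^{1,q}(\Omega)$ with $|\langle T,\varphi\rangle|\le C\|\nabla\varphi\|_{L^q}$. The cost $H:\Omega\times\mathbb R^N\to\mathbb R$ is a Carathéodory function, convex in its second variable, such that for some $0<\lambda\le1$
$$\lambda(|z|^p-1)\le H(x,z)\le\lambda^{-1}(|z|^p+1).$$
We write $H^*$ and $\partial H$ for its Legendre transform and subdifferential in $z$.

The weak solutions of $-\operatorname{div}V=T$ with zero boundary flux form the set
$$\mathcal A=\Big\{V\in L^p(\Omega;\mathbb R^N):\ \int_\Omega V\cdot\nabla\varphi\,dx=\langle T,\varphi\rangle\ \text{ for all }\varphi\in W^{1,q}(\Omega)\Big\}.$$
By density, it suffices to test with $\varphi\in C^1(\mathbb R^N)$. Beckmann's problem and its dual are
$$\min_{V\in\mathcal A}J(V),\qquad J(V)=\int_\Omega H(x,V)\,dx, \tag{B}$$
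$$\max_{v\in W^{1,q}(\Omega)}D(v),\qquad D(v)=\langle T,v\rangle-\int_\Omega H^*(x,\nabla v)\,dx. \tag{K}$$

Let $\mathcal L(\Omega)$ be the space of Lipschitz curves $\gamma:[0,1]\to\Omega$ with the uniform distance, and put $e_t(\gamma)=\gamma(t)$. A *traffic plan* is a finite positive Borel measure $Q$ on $\mathcal L(\Omega)$ for which length is integrable. Its *intensity* $i_Q$ and its *flow* $\mathbf i_Q$ are the measures on $\Omega$ defined, for continuous $w$ and $\theta$, by
$$\int w\,di_Q=\int\!\!\int_0^1 w(\gamma)|\gamma'|\,dt\,dQ(\gamma),\qquad \int\theta\cdot d\mathbf i_Q=\int\!\!\int_0^1\theta(\gamma)\cdot\gamma'\,dt\,dQ(\gamma).$$
The inner integrals are Borel in $\gamma$, being limits of Riemann sums. Clearly $|\mathbf i_Q|\le i_Q$. We identify absolutely continuous measures with their densities.

Suppose that $T$ acts on $C^1$ functions as a finite signed measure on $\Omega$, with Jordan decomposition $T_+-T_-$, and that $H(x,z)=h(x,|z|)$. The Lagrangian problem, which originates in [CJS], is
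$$\min_{Q\in\mathcal Q}\int_\Omega h(x,i_Q)\,dx, \tag{M}$$
where $\mathcal Q$ is the set of traffic plans with $i_Q\in L^p(\Omega)$ and $(e_1)_\#Q-(e_0)_\#Q=T$.

**Theorem** (Brasco–Petrache [BP, Main Theorem, Theorems 3.1 and 4.5]).

**(a)** *The extrema in* (B) *and* (K) *are attained and have the same value $m$. Every minimizer $V$ and every maximizer $v$ satisfy $\nabla v\in\partial H(x,V)$ a.e., or equivalently $V\in\partial H^*(x,\nabla v)$ a.e. If $H(x,\cdot)$ is strictly convex, the minimizer is unique.*

**(b)** *Suppose in addition that $T$ is a finite signed measure and that $H(x,z)=h(x,|z|)$, with $h(x,\cdot)$ strictly convex and increasing. Let $V$ be the unique minimizer of* (B). *Then the minimum in* (M) *is attained and equals $m$. Moreover:*

1. *some minimizer $Q$ satisfies $(e_0)_\#Q=T_-$ and $(e_1)_\#Q=T_+$;*
2. *every minimizer $Q$ satisfies $\mathbf i_Q=V$ and $i_Q=|V|$.*

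The endpoint identities in 1 cannot hold for every minimizer, since one may add a Dirac mass at a constant curve. They are not asserted for every minimizer in [BP, Theorem 4.5].

In [BP], curves are taken modulo reparametrization. Endpoints, intensity and flow are invariant under reparametrization. The plan constructed below therefore passes to the quotient by push-forward, and Section 4 reads the same in either convention.

## 2. Earlier proofs, and what is new

Part (a) is classical convex duality, which [BP] deduces from an abstract duality theorem. We include a direct proof and claim no novelty for it.

Part (b) was obtained under additional assumptions on the data by Brasco, Carlier and Santambrogio [BCS]. In general it has been proved in two ways.

* **By Smirnov's theorem.** Brasco and Petrache show that $V$ is acyclic and then apply Smirnov's decomposition of normal 1-currents [Sm]. Paolini and Stepanov [PS] prove the acyclic decomposition by approximation from networks. Rodríguez-Arenas and Wengenroth [RW] streamline Smirnov's flow argument for curves of bounded length, but the endpoint identities require a further iteration.

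* **By regularized flows.** Santambrogio's argument [Sa] is the simplest earlier proof known to me. It smooths $V$ and $T_\pm$ on larger domains and restores the boundary condition by solving a Neumann problem. It then integrates the Dacorogna–Moser ODE and identifies the marginals by uniqueness for the continuity equation. Finally, it reparametrizes the trajectories, extracts a limit by tightness, and controls that limit by a semicontinuity result for $i_Q$ and $\mathbf i_Q$.

**The contribution of this note** is a proof of (b) that needs none of these steps. It rests on two observations.

First, it suffices to find a plan with the right endpoints and the *scalar inequality* $i_Q\le|V|$. Optimality then forces both identities in (b). Neither acyclicity nor the direction of $V$ enters the construction.

Second, finding such a plan is a linear feasibility problem, and its dual condition is checked by one shortest-path function.

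No vector field is regularized, no differential equation is solved, and no sequence of measures on curves appears. The construction uses Hahn–Banach, Riesz, Arzelà–Ascoli, and the mollification of a scalar inequality. Unlike the flow method, it gives no formula for the curves, even for smooth data.

The ingredients have precedents. Testing a routing problem against shortest paths is the criterion of Iri [I] and Onaga–Kakusho [OK] for finite networks. Constructing measures with given marginals by Hahn–Banach is classical [St]. Duality between measures on curves and weights appears in [ADS]. The closest argument is in [DEKS], where the minimax theorem yields a measure with controlled intensity on curves of bounded length joining two given points. As in that paper, we replace weighted length by a time integral, which is continuous in the curve. I have not found this method applied to the theorem above.

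## 3. The routing lemma

**Lemma.** *Let $\Omega\subset\mathbb R^N$ be any nonempty compact set, and let $\mu,\nu,\sigma$ be finite positive measures on $\Omega$ such that*
$$\int\varphi\,d\nu-\int\varphi\,d\mu\le\int|\nabla\varphi|\,d\sigma\qquad\text{for all }\varphi\in C^1(\mathbb R^N). \tag{1}$$
*Then there is a traffic plan $Q$ on $\mathcal L(\Omega)$ with $(e_0)_\#Q=\mu$, $(e_1)_\#Q=\nu$ and $i_Q\le\sigma$.*

**Proof.** Taking $\varphi=\pm1$ gives $\mu(\Omega)=\nu(\Omega)=:M$. Consider the space of curves with a speed limit,
$$X=\{(\gamma,\ell)\in C([0,1];\mathbb R^N)\times[0,\infty):\ \gamma(0)\in\Omega,\ \operatorname{Lip}\gamma\le\ell\}.$$
These curves may leave $\Omega$. By Arzelà–Ascoli the sets $\{\ell\le n\}$ are compact, so $X$ is a locally compact, $\sigma$-compact metric space.

A *tariff* is a triple $\tau=(a,b,w)$ of continuous functions on $\mathbb R^N$ with $w\ge0$. Define its *fare* $F_\tau\in C(X)$ and its *revenue* $R(\tau)$ by
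$$F_\tau(\gamma,\ell)=a(\gamma(0))+b(\gamma(1))+\ell\int_0^1w(\gamma(t))\,dt,$$
$$R(\tau)=\int a\,d\mu+\int b\,d\nu+\int w\,d\sigma.$$
Tariffs form a convex cone, and both expressions are linear in $\tau$.

**Step 1: if $F_\tau\ge0$ on $X$, then $R(\tau)\ge0$.** For $x\in\mathbb R^N$ let
$$u(x)=\inf\Big\{a(\gamma(0))+\int_\gamma w\,ds:\ \gamma\text{ is a polygonal path from a point of }\Omega\text{ to }x\Big\}.$$
Constant paths give $u\le a$ on $\Omega$. A polygonal path run at constant speed $\ell$ has $\int_\gamma w\,ds=\ell\int_0^1w(\gamma)\,dt$, so $F_\tau\ge0$ gives $u\ge-b$ everywhere. In particular, $u$ is finite.

Appending a segment to a path shows that
$$u(x+y)-u(x)\le|y|\int_0^1w(x+ty)\,dt\qquad(x,y\in\mathbb R^N). \tag{2}$$
Thus $u$ is continuous. Convolving (2) in $x$ with a standard mollifier gives the same inequality for the mollified functions $u_\varepsilon,w_\varepsilon$, whence $|\nabla u_\varepsilon|\le w_\varepsilon$. Apply (1) to $u_\varepsilon$. Since $u_\varepsilon\to u$ and $w_\varepsilon\to w$ uniformly on $\Omega$, we get
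$$\int w\,d\sigma\ \ge\ \int u\,d\nu-\int u\,d\mu\ \ge\ -\int b\,d\nu-\int a\,d\mu.$$
This says that $R(\tau)\ge0$.

**Step 2: Hahn–Banach.** For $f\in C_c(X)$ put
$$P(f)=\inf\{R(\tau):F_\tau\ge f\}.$$
The constant tariff $\tau_0=(\|f\|_\infty,0,0)$ shows that $P(f)\le M\|f\|_\infty$. If $F_\tau\ge f$, then Step 1 applied to $\tau+\tau_0$ gives $R(\tau)\ge-M\|f\|_\infty$. Hence $P$ is finite. It is sublinear because tariffs form a convex cone.

By Hahn–Banach there is a linear functional $\Lambda\le P$ on $C_c(X)$. If $f\le0$, the zero tariff gives $\Lambda(f)\le P(f)\le0$, so $\Lambda$ is positive. By Riesz's theorem it is represented by a positive Radon measure $\Pi$ on $X$. Thus
$$\int f\,d\Pi\le R(\tau)\qquad\text{whenever }f\in C_c(X)\text{ and }f\le F_\tau. \tag{3}$$

**Step 3: checking the constraints.** Let $Q$ be the image of $\Pi$ under $(\gamma,\ell)\mapsto\gamma$. The functions $\chi_n=(1-\ell/n)_+$ belong to $C_c(X)$ and increase to $1$. If $a,b\ge0$, we may take $f=\chi_nF_\tau$ in (3). Monotone convergence gives
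$$\int F_\tau\,d\Pi\le R(\tau)\qquad\text{whenever }a,b\ge0. \tag{4}$$
Use the tariffs $(a,0,0)$, $(0,b,0)$ and $(0,0,w)$ in turn, and recall that $|\gamma'|\le\ell$. We obtain
$$(e_0)_\#Q\le\mu,\qquad(e_1)_\#Q\le\nu,\qquad\int\!\!\int_0^1w(\gamma)|\gamma'|\,dt\,dQ\le\int w\,d\sigma \tag{5}$$
for every continuous $w\ge0$.

Next, $-\chi_n\le-1+\ell/n$, and the right side is the fare of the tariff $(-1,0,1/n)$. So (3) gives
$$\Pi(X)\ge\int\chi_n\,d\Pi\ge M-\frac{\sigma(\Omega)}n.$$
Hence $Q$ has mass at least $M$, and the first two inequalities in (5) are equalities.

Finally, take $w=\operatorname{dist}(\cdot,\Omega)$ in (5). For $Q$-a.e. $\gamma$ we get $|(w(\gamma)^2)'|\le2w(\gamma)|\gamma'|=0$ a.e. on $[0,1]$. Since $w(\gamma(0))=0$, such a curve stays in $\Omega$. Thus $Q$ is concentrated on $\mathcal L(\Omega)$, and the last inequality in (5) says that $Q$ is a traffic plan with $i_Q\le\sigma$. ∎

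## 4. Proof of the theorem

### Part (a)

The map $\nabla\varphi\mapsto\langle T,\varphi\rangle$ is a bounded linear functional on $G$. Extending it to $L^q$ shows that $\mathcal A$ is nonempty, so $\mathcal A$ is a translate of the annihilator $G^\perp\subset L^p$. The functional $J$ is convex, continuous and coercive on the reflexive space $L^p$. It therefore attains its minimum $m$ over $\mathcal A$ at some $V_0$. The minimizer is unique if $H(x,\cdot)$ is strictly convex.

In $L^p\times\mathbb R$, the affine subspace $\mathcal A\times\{m\}$ misses the open convex set $\{(W,t):t>J(W)\}$. By Hahn–Banach, some closed hyperplane contains the first set and misses the second. It is not vertical, because $J$ is finite everywhere. So it is the graph of
$$W\mapsto m+\int_\Omega\xi\cdot(W-V_0)\,dx$$
for some $\xi\in L^q$.

This function is constant on $\mathcal A$, so $\xi\in G^{\perp\perp}=G$. Write $\xi=\nabla v_0$. Since the hyperplane misses the open set,
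$$J(W)\ge J(V_0)+\int_\Omega\nabla v_0\cdot(W-V_0)\,dx\qquad\text{for all }W\in L^p.$$
Take $W$ equal to $z\in\mathbb Q^N$ on an arbitrary measurable set and to $V_0$ elsewhere. It follows that, for a.e. $x$,
$$H(x,z)\ge H(x,V_0(x))+\nabla v_0(x)\cdot(z-V_0(x))$$
for all rational $z$, and hence for all $z$. That is, $\nabla v_0\in\partial H(x,V_0)$ a.e.

For any $V\in\mathcal A$ and $v\in W^{1,q}(\Omega)$,
$$J(V)-D(v)=\int_\Omega\big[H(x,V)+H^*(x,\nabla v)-V\cdot\nabla v\big]\,dx.$$
The integrand is nonnegative. It vanishes exactly where $\nabla v\in\partial H(x,V)$, or equivalently where $V\in\partial H^*(x,\nabla v)$. Taking $V=V_0$ gives $D\le m=D(v_0)$. Consequently the integral vanishes for every optimal pair $(V,v)$, which gives the stated relation. ∎

### Part (b)

The function $h(x,\cdot)$ is strictly convex and increasing, hence strictly increasing. So $H(x,\cdot)$ is strictly convex, and (B) has a unique minimizer $V$.

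Let $Q\in\mathcal Q$. Then $|\mathbf i_Q|\le i_Q\in L^p$, and for $\varphi\in C^1(\mathbb R^N)$
$$\int_\Omega\nabla\varphi\cdot\mathbf i_Q\,dx=\int\big[\varphi(\gamma(1))-\varphi(\gamma(0))\big]\,dQ=\langle T,\varphi\rangle.$$
Hence $\mathbf i_Q\in\mathcal A$, and
$$m\le\int_\Omega h(x,|\mathbf i_Q|)\,dx\le\int_\Omega h(x,i_Q)\,dx. \tag{6}$$

Since $V\in\mathcal A$, condition (1) holds with $\mu=T_-$, $\nu=T_+$ and $\sigma=|V|\,dx$. The Lemma gives a plan $Q$ with endpoint marginals $T_-$ and $T_+$ and with $i_Q\le|V|$. This plan belongs to $\mathcal Q$ and costs at most $J(V)=m$. By (6) it is a minimizer, and the minimum in (M) is $m$. This proves 1.

For any minimizer $Q$, both inequalities in (6) are equalities. The first gives $\mathbf i_Q=V$, by uniqueness of $V$. The second gives $i_Q=|\mathbf i_Q|=|V|$, because $h(x,\cdot)$ is strictly increasing. This proves 2. ∎

## 5. A complement: the decomposition itself

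The proof of the theorem is complete. With one more term in the tariff, the same argument also proves the decomposition on which the earlier proofs rely. This is Santambrogio's form [Sa] of Smirnov's theorem.

**Proposition.** *Let $V$ be a finite vector measure and $\mu,\nu$ finite positive measures on a nonempty compact set $\Omega$. Suppose that $\int\nabla\varphi\cdot dV=\int\varphi\,d(\nu-\mu)$ for all $\varphi\in C^1(\mathbb R^N)$. Then there is a traffic plan $Q$ with endpoint marginals $\mu$ and $\nu$ such that*
$$i_Q=|\mathbf i_Q|\qquad\text{and}\qquad|V|=|\mathbf i_Q|+|V-\mathbf i_Q|.$$

**Proof.** Put $\sigma=|V|$. Use tariffs $(a,b,w,\theta)$, where $\theta\in C(\mathbb R^N;\mathbb R^N)$ and $|\theta|\le w$. They again form a convex cone. Add $\int_0^1\theta(\gamma)\cdot\gamma'\,dt$ to the fare and to the path cost defining $u$, and add $\int\theta\cdot dV$ to the revenue.

The fare is still continuous on $X$: along a convergent sequence, $\theta(\gamma_k)$ converges uniformly and $\gamma_k'$ converges weakly-$*$ in $L^\infty$. It is still nonnegative when $a,b\ge0$.

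In Step 1, the right side of (2) gains the term $\int_0^1\theta(x+ty)\cdot y\,dt$. Hence $|\nabla u_\varepsilon-\theta_\varepsilon|\le w_\varepsilon$, and
$$\int u_\varepsilon\,d(\nu-\mu)=\int\nabla u_\varepsilon\cdot dV\le\int w_\varepsilon\,d|V|+\int\theta_\varepsilon\cdot dV.$$
As before, this gives $R(\tau)\ge0$. Steps 2 and 3 are unchanged, and yield $Q$ with the required marginals and with $i_Q\le|V|$.

For the tariff $(0,0,|\theta|,\theta)$, inequality (4) gives
$$\int\theta\cdot d(\mathbf i_Q-V)\le\int|\theta|\,d(|V|-i_Q).$$
Since $\theta$ is arbitrary, $|V-\mathbf i_Q|\le|V|-i_Q$. Therefore
$$|V|\le|\mathbf i_Q|+|V-\mathbf i_Q|\le i_Q+|V-\mathbf i_Q|\le|V|,$$
and equality holds throughout. ∎

The remainder $V-\mathbf i_Q$ is divergence free. If $V$ is acyclic in the sense of [BP], this remainder vanishes by definition, so $\mathbf i_Q=V$ and $i_Q=|V|$. This recovers [BP, Proposition 4.3], the statement that paper imports from [Sm].

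## References

[ADS] L. Ambrosio, S. Di Marino, G. Savaré, *On the duality between $p$-modulus and probability measures*, J. Eur. Math. Soc. 17 (2015), 1817–1853.

[BCS] L. Brasco, G. Carlier, F. Santambrogio, *Congested traffic dynamics, weak flows and very degenerate elliptic equations*, J. Math. Pures Appl. 93 (2010), 652–671.

[BP] L. Brasco, M. Petrache, *A continuous model of transportation revisited*, J. Math. Sci. 196 (2014), 119–137; arXiv:1211.6677.

[CJS] G. Carlier, C. Jimenez, F. Santambrogio, *Optimal transportation with traffic congestion and Wardrop equilibria*, SIAM J. Control Optim. 47 (2008), 1330–1350.

[DEKS] E. Durand-Cartagena, S. Eriksson-Bique, R. Korte, N. Shanmugalingam, *Equivalence of two BV classes of functions in metric spaces, and existence of a Semmes family of curves under a 1-Poincaré inequality*, arXiv:1809.03861.

[I] M. Iri, *On an extension of the maximum-flow minimum-cut theorem to multicommodity flows*, J. Oper. Res. Soc. Japan 13 (1971), 129–135.

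[OK] K. Onaga, O. Kakusho, *On feasibility conditions of multicommodity flows in networks*, IEEE Trans. Circuit Theory 18 (1971), 425–429.

[PS] E. Paolini, E. Stepanov, *Decomposition of acyclic normal currents in a metric space*, J. Funct. Anal. 262 (2012), 3358–3390.

[RW] A. Rodríguez-Arenas, J. Wengenroth, *Smirnov-decompositions of vector fields*, arXiv:2405.13406.

[Sa] F. Santambrogio, *A Dacorogna–Moser approach to flow decomposition and minimal flow problems*, ESAIM Proc. Surveys 45 (2014), 265–274; arXiv:1310.2738.

[Sm] S. K. Smirnov, *Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows*, St. Petersburg Math. J. 5 (1994), 841–867.

[St] V. Strassen, *The existence of probability measures with given marginals*, Ann. Math. Statist. 36 (1965), 423–439.
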